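\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\title{The generic Waring rank of symmetric and invariant forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\ann}{\operatorname{ann}}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\ur}{\underline r}

\begin{document}

\begin{abstract}
Boij, Migliore, Mir\'o-Roig and Nagel raised the problem of finding the Waring rank of a general symmetric form of degree $d$ in $n$ variables, and solved it for cubics. We give an explicit sum over the partitions of $n$ that determines this rank in every degree up to a factor $6n^3$, and we find the exact asymptotics in two ranges.

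If $d=o(n/\log^3n)$, the rank is asymptotic to the catalecticant bound. If $d/n^2\to\infty$, it is the rank of a general form multiplied by $\exp(-\lambda/4+o(\lambda+1))$, where $\lambda=n^3/d$. The lower bounds hold for all power sum decompositions, symmetric or not, and they go far beyond the cactus rank.

We also show that, for every finite linear group, a general invariant of large degree has asymptotically the same Waring rank and border rank as a general form.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\CC[x_1,\dots,x_n]$ act by differentiation on $E=\CC[X_1,\dots,X_n]$, and assume that $n,d\ge2$. The \emph{Waring rank} $wr(F)$ of a form $F\in E_d$ is the least number of $d$-th powers of linear forms with sum $F$. Its \emph{border rank} $br(F)$ is the least $r$ such that $F$ is a limit of forms of Waring rank at most $r$. Its \emph{cactus rank} $cr(F)$ is the least degree of a zero-dimensional scheme whose ideal annihilates $F$. By the theorem of Alexander and Hirschowitz \cite{AH}, a general form of degree $d\ge5$ has Waring rank $\lceil\frac1n\binom{n+d-1}{d}\rceil$. How much of this rank survives if the form is required to be symmetric in the variables?

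Write $r(n,d)$ and $\ur(n,d)$ for the Waring rank and the border rank of a general symmetric form. Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN} showed that $r(n,3)=n+1$ for $n\ge3$, and they gave upper bounds for $r(n,4)$ and $r(n,5)$. In \cite[Remark 5.2]{BMMN} they point out two obstacles to going further. Their decompositions have too few parameters from degree six on, and a minimal decomposition of a symmetric form need not be symmetric. Their lower bound in higher degrees comes from the Hilbert function of the complete symmetric polynomial, which was also found by Gesmundo and Landsberg \cite{GL}. Other earlier work treats particular invariant forms, such as the elementary symmetric polynomials \cite{Le}, or invariants of connected groups \cite{DT}.

There is a third obstacle. Every form has cactus rank at most $2\dim S_{\lfloor d/2\rfloor}$ \cite[Theorem 3]{BR}, and no bound coming from the rank of a matrix that depends linearly on $F$ can exceed the cactus rank \cite{Bu,Ga}. For fixed $n$ and large $d$, such bounds stop at the fraction $n/2^{n-2}$ of the generic rank. Counting parameters gives only the fraction $1/n!$. Recent work that passes such barriers by other means can be found in \cite{DM,Lo}.

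In Section~\ref{sec:inv} we deal with the last two obstacles by differentiating a decomposition along the space of invariants, as in Terracini's Lemma. This bounds the rank of one general invariant in terms of the level algebra defined by all the invariants together. The first application is Theorem~\ref{thm:group}: for every finite group $G\subset GL_n(\CC)$, the Waring rank and the border rank of a general nonzero invariant of degree $d$ are
\[
\frac1n\binom{n+d-1}{d}+O(d^{n-2}).
\]
We also obtain forms of arbitrarily large degree that have a bounded number of monomials and nearly generic border rank (Corollary~\ref{cor:sparse}).

Sections~\ref{sec:upper} and~\ref{sec:lower} treat the symmetric group uniformly in $n$ and $d$. For a partition $\mu$ of $n$, let $m_j$ be the number of parts equal to $j$ and let $b(\mu)=\sum_i(i-1)\mu_i$. Define integers $N(n,d)$ by
\begin{equation}\label{eq:N}
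\sum_{d\ge0}N(n,d)\,q^d=\sum_{\mu\vdash n}\frac{n!}{\mu_1!\,\mu_2!\cdots}\cdot\frac{q^{2b(\mu)}}{\prod_j(1-q)(1-q^2)\cdots(1-q^{m_j})}.
\end{equation}
In Section~\ref{sec:upper} we write every symmetric form as a sum of at most $N(n,d)$ powers (Theorem~\ref{thm:upper}). In Section~\ref{sec:lower} we use Specht polynomials to show that the same number controls arbitrary decompositions (Theorem~\ref{thm:lower}).

Section~\ref{sec:asymp} contains the main conclusions. For all $n$ and $d$ we have
\[
\frac{N(n,d)}{6n^3}\le r(n,d)\le N(n,d)
\]
(Corollary~\ref{cor:uniform}). If $d=o(n/\log^3n)$, then $r(n,d)\sim\dim S_{\lfloor d/2\rfloor}$ (Theorem~\ref{thm:small}). If $d/n^2\to\infty$, then $r(n,d)\sim N(n,d)/n$, and we evaluate this quantity (Theorem~\ref{thm:large}). In particular,
\[
r(n,d)\sim e^{-n^3/(4d)}\cdot\frac1n\binom{n+d-1}{d}\qquad\text{if $d\to\infty$ and $n^3/d$ is bounded.}
\]
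So symmetry stops lowering the Waring rank, asymptotically, when the degree passes the order $n^3$. We end by saying what remains open.

\section{The Waring rank of a general invariant form}\label{sec:inv}

For $y\in\CC^n$ let $L_y=\sum y_iX_i$. If $f\in S_d$, then $f\circ L_y^d=d!\,f(y)$, and $f$ annihilates $L_y^{d-1}E_1$ exactly when it is singular at $y$. For a nonzero subspace $U\subseteq E_d$, let $\ann(U)$ be the ideal of all elements of $S$ that annihilate $U$. We have $\dim[S/\ann(U)]_i=\dim S_{d-i}\circ U$ for $0\le i\le d$. A homogeneous ideal lies in $\ann(U)$ as soon as its component of degree $d$ does.

We need Terracini's Lemma for a linear space that may lie in the singular locus of a secant variety. The proof of the second part below is the standard argument for Whitney's condition (a).

\begin{prop}\label{prop:terracini}
Let $U\subseteq E_d$ be a nonzero subspace and let $F\in U$ be general.
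\begin{enumerate}
\item There is a union $Z\subset\mathbb P^{n-1}$ of at most $wr(F)$ double points such that $I_Z\subseteq\ann(U)$.
\item For all $i$ we have $\dim[S/\ann(U)]_i\le n\cdot br(F)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi\colon Y\to E_d$ be a morphism from a smooth variety whose image contains a dense open subset of $U$. Some irreducible component of $\pi^{-1}(U)$ dominates $U$. By generic smoothness, applied to this component with its reduced structure,
\begin{equation}\label{eq:tangent}
U\subseteq d\pi(T_pY)\quad\text{for some }p\in Y.
\end{equation}

For (1), let $r=wr(F)$ and take $\pi(y_1,\dots,y_r)=\sum L_{y_j}^d$. Then \eqref{eq:tangent} gives $U\subseteq\sum L_{y_j}^{d-1}E_1$ for some $y_1,\dots,y_r$. We take the double points defined by the nonzero $y_j$.

For (2), let $r=br(F)$ and let $\Sigma\subseteq E_d$ be the irreducible variety of forms of border rank at most $r$. It contains $U$. Let $Y$ be a resolution of singularities of the closure of the graph of the Gauss map of $\Sigma$. It has a proper birational morphism $\pi\colon Y\to\Sigma$ and a morphism $\gamma$ to a Grassmannian, with $\gamma(p)=T_{\pi(p)}\Sigma$ for general $p$. For $1\le i\le d$, consider the conditions
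\[
d\pi(T_pY)\subseteq\gamma(p)\qquad\text{and}\qquad\dim S_{d-i}\circ\gamma(p)\le nr.
\]
Both hold for general $p$, since then $\gamma(p)=\sum_{j=1}^rL_{y_j}^{d-1}E_1$ by Terracini's Lemma and $S_{d-i}\circ(L_y^{d-1}E_1)\subseteq L_y^{i-1}E_1$. Both are closed, so they hold for all $p$. Now \eqref{eq:tangent} gives $\dim S_{d-i}\circ U\le nr$. The other degrees are trivial.
\end{proof}

A finite group $G\subset GL_n(\CC)$ acts on $E_1=\CC^n$, hence on $E$, and on the ring $S$ of polynomial functions on $\CC^n$. Let $\rho$ denote averaging over $G$ in either ring. The spaces $S_d^G$ and $E_d^G$ are dual, and for $f\in S_d$ we have
\begin{equation}\label{eq:rho}
f\in\ann(E_d^G)\iff\rho(f)=0.
\end{equation}
The next two lemmas will give all our upper bounds. A polynomial \emph{vanishes doubly} at a point if it vanishes there together with its first derivatives.

\begin{lemma}\label{lem:orbits}
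For $j=1,\dots,s$, let $W_j\subseteq\CC^n$ be a linear subspace and let $y_j\in W_j$. Assume that the $G$-orbit in $\mathbb P^{n-1}$ of each point of $\mathbb P(W_j)$ has at most $M_j$ elements.
\begin{enumerate}
\item If no nonzero $f\in S_d^G$ vanishes at all the $y_j$, then $wr(F)\le\sum M_j$ for every $F\in E_d^G$.
\item If there is no nonzero $f\in S_d^G$ such that $f|_{W_j}$ vanishes doubly at $y_j$ for all $j$, then $wr(F)\le\sum M_j$ for general $F\in E_d^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in W_j$ the form $\rho(L_y^d)$ has Waring rank at most $M_j$, and $f\circ\rho(L_y^d)=d!\,f(y)$ for $f\in S_d^G$. By duality, the hypothesis in (1) says that the forms $\rho(L_{y_j}^d)$ span $E_d^G$. Together with Euler's formula, the hypothesis in (2) says that the map
\[
W_1\times\dots\times W_s\longrightarrow E_d^G,\qquad(v_1,\dots,v_s)\longmapsto\sum_j\rho(L_{v_j}^d),
\]
has surjective differential at $(y_1,\dots,y_s)$. Hence it is dominant.
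\end{proof}

\begin{lemma}\label{lem:double}
Let $P\subseteq\CC[z_1,\dots,z_t]$ be a graded subalgebra such that $P_w$ contains $t$ algebraically independent elements. Let $\Omega\subseteq\CC^t$ be a dense open set and let $e\ge0$. Then there is a set of at most $\frac1t\dim P_{e+w}$ points of $\Omega$ on which no nonzero element of $P_e$ vanishes doubly.
\end{lemma}

\begin{proof}
We choose the points one at a time. Let $I\subseteq P$ be the ideal of elements that vanish doubly at the points chosen so far, and suppose that $0\ne g\in I_e$. By the Jacobian criterion there is $z\in\Omega$ such that $g(z)\neq0$ and the differentials at $z$ of the elements of $P_w$ span a space of dimension $t$. Double vanishing at $z$ imposes at least $t$ conditions on $gP_w\subseteq I_{e+w}$. So adding $z$ lowers $\dim I_{e+w}$ by at least $t$, and we reach $I_e=0$ after at most $\frac1t\dim P_{e+w}$ steps.
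\end{proof}

Let $\zeta$ be the number of scalar matrices in $G$. Nonzero invariants occur only in degrees divisible by $\zeta$. A general orbit in $\mathbb P^{n-1}$ has $|G|/\zeta$ points, so it imposes independent conditions on forms of degree $|G|-1$.

\begin{thm}\label{thm:group}
Let $G\subset GL_n(\CC)$ be finite, let $d$ be divisible by $\zeta$, and let $F\in E_d^G$ be general. If a general orbit in $\mathbb P^{n-1}$ imposes independent conditions on forms of degree $\beta\le d$, then
\[
br(F)\ge\frac1n\dim S_{d-\beta}.
\]
For fixed $G$ and $d\to\infty$, both $br(F)$ and $wr(F)$ equal $\frac1n\binom{n+d-1}{d}+O(d^{n-2})$.
\end{thm}

\begin{proof}
Let $0\neq g\in S_{d-\beta}$ and choose a general $y$, so that $g(y)\ne0$. There is $h\in S_\beta$ that is nonzero at $y$ and vanishes at the other points of its projective orbit. Then
\[
\rho(gh)(y)=\frac{\zeta}{|G|}\,g(y)h(y)\ne0.
\]
By \eqref{eq:rho}, the ideal $\ann(E_d^G)$ is therefore zero in degree $d-\beta$. The lower bound follows from Proposition~\ref{prop:terracini}(2).

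The products $\prod_{\sigma\in G}\sigma(x)$ with $x\in S_1$ have no common zero except the origin, so $S^G_{|G|}$ contains $n$ algebraically independent elements. Lemma~\ref{lem:double} and Lemma~\ref{lem:orbits}(2), with $W_j=\CC^n$, give
\[
wr(F)\le\frac{|G|}{\zeta n}\dim S^G_{d+|G|}.
\]
For $e$ divisible by $\zeta$, Molien's formula gives $\dim S_e^G=\frac{\zeta}{|G|}\dim S_e+O(e^{n-2})$, because the eigenvalues of a non-scalar element of $G$ have multiplicity less than $n$. This proves the last statement.
\end{proof}

\begin{cor}\label{cor:sparse}
Let $q\ge1$, let $F_0$ be a general form of degree $m\ge n^2$, and put $d=mq$. Then
\[
br\bigl(F_0(X_1^q,\dots,X_n^q)\bigr)\ge\Bigl(1-\frac{n^2}{m}\Bigr)\frac1n\binom{n+d-1}{d}.
\]
\end{cor}

\begin{proof}
These forms are the general invariants of degree $d$ of the group of diagonal matrices of order dividing $q$. A general orbit is a complete intersection of $n-1$ forms of degree $q$, so we may take $\beta=(n-1)(q-1)$. Finally, $\dim S_{d-\beta}/\dim S_d\ge(1-\beta/d)^{n-1}\ge1-n^2/m$.
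\end{proof}

\section{Specht polynomials and power sum decompositions}\label{sec:upper}

From now on $G=\Sn$. We sort the points of $\CC^n$ by the multiplicities of their coordinates, and we filter the symmetric polynomials by their vanishing on the resulting strata. Filtrations of this kind were used by Feigin and Stoyanovsky \cite{FS}. The corresponding count of orbits is close to the consistency conditions for symmetric cubature formulas on a simplex, studied by Maeztu and S\'ainz de la Maza \cite{MS}. We describe the filtration by Specht polynomials, because this description also applies to non-symmetric polynomials, as the lower bound will require.

\begin{notation}
Let $\mu=(\mu_1\ge\dots\ge\mu_t)$ be a partition of $n$ with $t=t(\mu)$ parts, and put $M(\mu)=n!/(\mu_1!\cdots\mu_t!)$. We write $\trianglelefteq$ for the dominance order.

Let $W_\mu\subseteq\CC^n$ be the space of points whose first $\mu_1$ coordinates have a common value $z_1$, whose next $\mu_2$ coordinates have a common value $z_2$, and so on. Its points have orbits of size at most $M(\mu)$. Let $W_\mu^\circ$ be the open subset where the $z_i$ are distinct, and put
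\[
\delta_\mu=\prod_{i<i'}(z_i-z_{i'})^{\mu_{i'}}.
\]

Let $P_\mu\subseteq\CC[z_1,\dots,z_t]$ be the ring of polynomials that are symmetric in each set of variables $\{z_i\colon\mu_i=j\}$. It is a polynomial ring in the $t$ generators
\[
u_{j,a}=\sum_{i\colon\mu_i=j}z_i^a,\qquad1\le a\le m_j.
\]
We single out the linear generator $u=u_{\mu_1,1}$. With $c_\mu(d)=\dim[P_\mu]_{d-2b(\mu)}$, Equation \eqref{eq:N} reads
\[
N(n,d)=\sum_{\mu\vdash n}M(\mu)\,c_\mu(d).
\]
\end{notation}

\begin{dfn}
A \emph{tableau} $T$ of shape $\mu$ is a bijective filling of the diagram of $\mu$ by $1,\dots,n$. Its \emph{Specht polynomial} $\Delta_T\in S_{b(\mu)}$ is the product of the differences $x_i-x_{i'}$ for which $i$ lies above $i'$ in a column of $T$. We write $\Delta_T(X)$ for the same polynomial in $E$. Let $T_j$ be the set of entries of column $j$. We define a graded ring homomorphism $P_\mu\to S$, $\phi\mapsto\phi_T$, by
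\[
u_{j,a}\longmapsto\sum_{i\in T_j}x_i^a-\sum_{i\in T_{j+1}}x_i^a.
\]
\end{dfn}

The first part of the next lemma is the known description of the zeros of Specht polynomials (see \cite{MRV}).

\begin{lemma}\label{lem:restrict}
Let $T$ be a tableau of shape $\mu$, let $\phi\in P_\mu$, and let $w\in S$ be homogeneous.
\begin{enumerate}
\item The polynomial $\rho(w\Delta_T\phi_T)$ vanishes on $W_\nu$ unless $\nu\trianglelefteq\mu$.
\item There is a constant $\kappa_\mu\ne0$, depending only on $\mu$, such that
\[
\rho(w\Delta_T\phi_T)|_{W_\mu}=
\begin{cases}
0,&\deg w<b(\mu),\\
\kappa_\mu\,\bigl(w\circ\Delta_T(X)\bigr)\,\delta_\mu^2\,\phi,&\deg w=b(\mu).
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in W_\nu^\circ$ and let $T'$ be any tableau of shape $\mu$ with $\Delta_{T'}(y)\ne0$. Replace each entry $i$ of $T'$ by $y_i$. Each column then has distinct values. If column $j$ has length $\mu_j'$, it contains at most $\min(i,\mu'_j)$ of the values $z_1,\dots,z_i$. Summing over $j$ gives $\nu_1+\dots+\nu_i\le\mu_1+\dots+\mu_i$. Since $\Sn$ permutes the tableaux, this proves (1).

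If $\nu=\mu$, all these inequalities are equalities. Taking $i=\mu_j'$, we see that column $j$ consists of $z_1,\dots,z_{\mu'_j}$. Hence $\Delta_{T'}(y)=\pm\delta_\mu(z)$ and $\phi_{T'}(y)=\phi(z)$. It follows that
\[
\rho(w\Delta_T\phi_T)|_{W_\mu}=\phi\cdot\rho(w\Delta_T)|_{W_\mu}.
\]
It also follows that $\rho(\Delta_T^2)|_{W_\mu}$ is a positive multiple of $\delta_\mu^2$, since the tableau filled row by row has $\Delta_{T'}(y)\neq0$.

Let $\bar w$ be the average of $\operatorname{sgn}(\tau)\tau(w)$ over the permutations $\tau$ that preserve each column of $T$. Then $\rho(w\Delta_T)=\rho(\bar w\Delta_T)$, and $\bar w$ is divisible by $\Delta_T$. So $\bar w=0$ if $\deg w<b(\mu)$. If $\deg w=b(\mu)$, then $\bar w\circ\Delta_T(X)=w\circ\Delta_T(X)$, and therefore
\[
\bar w=\frac{w\circ\Delta_T(X)}{\Delta_T\circ\Delta_T(X)}\,\Delta_T.
\]
The denominator is positive and depends only on $\mu$. This proves (2).
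\end{proof}

\begin{prop}\label{prop:leading}
For every nonzero $f\in S_d^{\Sn}$ there are a partition $\mu$ and a nonzero $\phi\in[P_\mu]_{d-2b(\mu)}$ such that $f|_{W_\mu}=\delta_\mu^2\phi$.
\end{prop}

\begin{proof}
Fix a tableau $T(\mu)$ of each shape and consider the linear map
\[
\bigoplus_{\mu\vdash n}[P_\mu]_{d-2b(\mu)}\longrightarrow S_d^{\Sn},\qquad(\phi^\mu)_\mu\longmapsto\sum_\mu\rho\bigl(\Delta_{T(\mu)}^2\,\phi^\mu_{T(\mu)}\bigr).
\]
If $\mu$ is maximal in the dominance order with $\phi^\mu\ne0$, then by Lemma~\ref{lem:restrict} the image restricts on $W_\mu$ to a nonzero scalar multiple of $\delta_\mu^2\phi^\mu$. So the map is injective, and every nonzero element of its image has the stated property. The two spaces have the same dimension by Hall's identity \cite{H},
\[
\sum_{\mu\vdash n}\frac{q^{2b(\mu)}}{\prod_j(1-q)\cdots(1-q^{m_j})}=\frac1{(1-q)(1-q^2)\cdots(1-q^n)}.\qedhere
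\]
\end{proof}

Let $s_\mu(d)$ be the least size of a subset of $W_\mu^\circ$ on which no nonzero element of $[P_\mu]_{d-2b(\mu)}$ vanishes doubly. We have
\begin{equation}\label{eq:s}
s_\mu(d)\le c_\mu(d),\qquad s_\mu(d)\le\frac{c_\mu(d+n)}{t(\mu)},\qquad s_\mu(d)\le1\ \text{ if }d-2b(\mu)\le1.
\end{equation}
The first and the last bound are clear. The second follows from Lemma~\ref{lem:double}, because the elements $u^{n-a}u_{j,a}$ of $[P_\mu]_n$ are algebraically independent.

\begin{thm}\label{thm:upper}
Every symmetric form of degree $d$ in $n$ variables has Waring rank at most $N(n,d)$. Moreover,
\[
r(n,d)\le\sum_{\mu\vdash n}M(\mu)\,s_\mu(d).
\]
\end{thm}

\begin{proof}
For each $\mu$, choose $c_\mu(d)$ general points of $W_\mu^\circ$. No nonzero element of $[P_\mu]_{d-2b(\mu)}$ vanishes at all of them, and $\delta_\mu$ has no zero on $W_\mu^\circ$. By Proposition~\ref{prop:leading}, no nonzero element of $S_d^{\Sn}$ vanishes at all the chosen points, so Lemma~\ref{lem:orbits}(1) applies. For the second statement, choose instead the sets in the definition of $s_\mu(d)$ and apply Lemma~\ref{lem:orbits}(2).
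\end{proof}

\begin{rmk}
For $n\ge5$ the second bound is $n+1$ in degree three and $1+2n+\binom n2=\binom{n+2}2$ in degree five, as in \cite{BMMN}. In degree four it exceeds the bound of \cite[Proposition 5.1]{BMMN} by $n$, so it is not always an equality.
\end{rmk}

\section{Lower bounds for the generic symmetric rank}\label{sec:lower}

We now study the algebra defined by all symmetric forms of degree $d$. Let $\ell=x_1+\dots+x_n$, and let $H_\mu\subseteq E$ be the $S$-module generated by the $\Delta_T(X)$ for $T$ of shape $\mu$. It is known that $\dim H_\mu=M(\mu)$ \cite{BG,GP}. We include the short proof of the inequality that we need.

\begin{lemma}\label{lem:GP}
We have $\dim H_\mu\ge M(\mu)$.
\end{lemma}

\begin{proof}
We use induction on the number of boxes, the case of one box being trivial. Fix $i\le t(\mu)$ and let $i'\ge i$ be the last index with $\mu_{i'}=\mu_i$. Removing the last box of row $i'$ gives a partition $\nu$ of $n-1$ with $M(\nu)=M(\mu)\mu_i/n$. If $T$ is obtained from a tableau $T'$ of shape $\nu$ by putting $n$ in this box, then
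\[
\Delta_T(X)=\pm X_n^{i'-1}\Delta_{T'}(X)+\text{terms of lower degree in }X_n.
\]
Apply $x_n^{i'-i}$ and polynomials in $x_1,\dots,x_{n-1}$. We find that for each $H\in H_\nu$ the module $H_\mu$ contains an element of the form $X_n^{i-1}H$ plus terms of lower degree in $X_n$. Hence $\dim H_\mu\ge\sum_iM(\mu)\mu_i/n=M(\mu)$.
\end{proof}

\begin{prop}\label{prop:length}
For every $d\ge0$ we have
\[
\dim S\big/\bigl(\ann(E_d^{\Sn})+(\ell)\bigr)\ge N(n,d).
\]
\end{prop}

\begin{proof}
Put $J=\ann(E_d^{\Sn})$. For each $\mu$, let $\mathcal B_\mu$ be the set of monomials of degree at most $d-2b(\mu)$ in the generators of $P_\mu$ other than $u$, where $u_{j,a}$ has degree $a$. It has $c_\mu(d)$ elements. The restriction of $\ell$ to $W_\mu$ is
\[
\ell_\mu=\sum_i\mu_iz_i=\sum_jj\,u_{j,1}.
\]
It can replace $u$ as a generator of $P_\mu$, and $\ell_\mu\CC[z]\cap P_\mu=\ell_\mu P_\mu$. So $\mathcal B_\mu$ is linearly independent in $\CC[z]/(\ell_\mu)$. Note also that $\ell_\mu$ does not divide $\delta_\mu$.

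Choose a homogeneous basis $\mathcal H_\mu$ of $H_\mu$. For $H\in\mathcal H_\mu$ of degree $i$, fix an expression $H=\sum_Tv_T\circ\Delta_T(X)$ with $v_T\in S_{b(\mu)-i}$. For $\phi\in\mathcal B_\mu$ put
\[
g(\mu,H,\phi)=\sum_Tv_T\,\Delta_T\,\phi_T.
\]
This is a form of degree $2b(\mu)-i+\deg\phi\le d-i$. By Lemma~\ref{lem:restrict}(2), for homogeneous $h\in S$ we have
\begin{equation}\label{eq:pairing}
\rho\bigl(h\,g(\mu,H,\phi)\bigr)|_{W_\mu}=
\begin{cases}
0,&\deg h<\deg H,\\
\kappa_\mu\,(h\circ H)\,\delta_\mu^2\,\phi,&\deg h=\deg H.
\end{cases}
\end{equation}
By Lemma~\ref{lem:GP} there are at least $N(n,d)$ triples $(\mu,H,\phi)$. We claim that the corresponding forms are linearly independent modulo $J+(\ell)$.

Suppose that a nontrivial combination $g=\sum a(\mu,H,\phi)\,g(\mu,H,\phi)$ lies in $J+(\ell)$. We may assume that all its terms have the same degree $D$. Among the triples with nonzero coefficient, first choose $\mu$ maximal in the dominance order. For this $\mu$, choose $H$ of least degree, say $i$. Then $D\le d-i$. Take $h\in S_i$ with $h\circ H=1$ that annihilates the other elements of $\mathcal H_\mu$ of degree $i$.

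By Lemma~\ref{lem:restrict}(1) and the maximality of $\mu$, the terms of $g$ that belong to other partitions contribute nothing to $\rho(hg)|_{W_\mu}$. Thus \eqref{eq:pairing} gives
\[
\rho(hg)|_{W_\mu}=\kappa_\mu\,\delta_\mu^2\sum_{\phi\in\mathcal B_\mu}a(\mu,H,\phi)\,\phi,
\]
and this is not divisible by $\ell_\mu$.

On the other hand, write $g=g'+\ell g''$ with $g'\in J_D$. Since $\ell$ is symmetric, \eqref{eq:rho} gives
\[
\ell^{d-D-i}\rho(hg')=\rho(\ell^{d-D-i}hg')=0.
\]
Hence $\rho(hg)=\ell\,\rho(hg'')$, which is a contradiction.
\end{proof}

In the second half of the next proof we discard the points on a hyperplane and then cut by that hyperplane. This device was used for reduced points in \cite{CCG} and \cite{DT}. Here it is applied to the double points of Proposition~\ref{prop:terracini}.

\begin{thm}\label{thm:lower}
For all $n,d\ge2$ we have
\[
\ur(n,d)\ge\frac{N(n,d)}{n(d+1)}\qquad\text{and}\qquad r(n,d)\ge\frac{N(n,d-2)}{n}.
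\]
\end{thm}

\begin{proof}
The algebra $S/\ann(E_d^{\Sn})$ has $d+1$ nonzero components, and its dimension is at least $N(n,d)$ by Proposition~\ref{prop:length}. The first inequality follows from Proposition~\ref{prop:terracini}(2).

By Proposition~\ref{prop:terracini}(1) there is a union $Z$ of at most $r(n,d)$ double points with $I_Z\subseteq\ann(E_d^{\Sn})$. Let $Z'$ be the union of those whose support is not on the hyperplane $\ell=0$. If $g\in[I_{Z'}]_{d-2}$, then $\ell^2g\in[I_Z]_d$, and so $\ell^2\rho(g)=\rho(\ell^2g)=0$. By \eqref{eq:rho} we get $I_{Z'}\subseteq\ann(E_{d-2}^{\Sn})$. A double point has degree $n$, and $\ell$ is a non-zero-divisor on $S/I_{Z'}$. Therefore Proposition~\ref{prop:length} gives
\[
n\,r(n,d)\ge\deg Z'=\dim S/\bigl(I_{Z'}+(\ell)\bigr)\ge N(n,d-2).\qedhere
\]
\end{proof}

\begin{rmk}
Proposition~\ref{prop:length} and the proof of Theorem~\ref{thm:upper} give the number $N(n,d)$ an exact meaning. It is the least degree of a zero-dimensional scheme that misses the hyperplane $\ell=0$ and whose ideal annihilates every symmetric form of degree $d$. The minimum is attained by a reduced union of orbits.
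\end{rmk}

\section{Asymptotics of the generic symmetric rank}\label{sec:asymp}

Limits in this section are taken along arbitrary sequences of pairs $(n,d)$ that satisfy the stated condition. We begin with small degrees.

\begin{thm}\label{thm:small}
Let $m=\lfloor d/2\rfloor$. If $d\log^3n/n\to0$, then
\[
\binom{n+m-1}{m}\le\ur(n,d)\le r(n,d)\le\Bigl(1+O\Bigl(\frac{d\log^3n}{n}\Bigr)\Bigr)\binom{n+m-1}{m}.
\]
\end{thm}

\begin{proof}
The annihilator of the complete symmetric polynomial of degree $d$ is zero in degree $m$ \cite[Theorem 2.11]{BMMN}. The same then holds for a general symmetric form, and the catalecticant bound gives the first inequality.

Put $\theta=m/n$, so that $\dim S_{m-j}\le\theta^j\dim S_m$ for all $j\ge0$. We may assume that $\theta\le1/8$. There are $M(\mu)$ monomials in which, for each $i$, exactly $\mu_i$ variables have exponent $i-1$. They have degree $b(\mu)$ and largest exponent $t(\mu)-1$, and different partitions give different monomials. Hence
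\[
\sum_{b(\mu)=m-j}M(\mu)\le\theta^j\dim S_m,\qquad
\sum_{\substack{b(\mu)=m-j\\t(\mu)=t}}M(\mu)\le n\,\theta^{j+t-1}\dim S_m.
\]

We now estimate the sum in Theorem~\ref{thm:upper} using \eqref{eq:s}. Partitions with $b(\mu)>m$ contribute nothing, and those with $b(\mu)=m$ contribute at most $\dim S_m$. If $b(\mu)=m-j$ with $j\ge1$ and $t(\mu)=t$, then $d-2b(\mu)\le2j+1$, so
\[
s_\mu(d)\le c_\mu(d)\le\binom{2j+t}{2j+1}\le\min\{t^{3j},2^{2j+t}\}.
\]
Let $K=\lceil\log_2n\rceil$ and separate the cases $t\le K$ and $t>K$. The contribution of all terms with $j\ge1$, divided by $\dim S_m$, is at most
\[
\sum_{j\ge1}(\theta K^3)^j+2n\sum_{j\ge1}(4\theta)^j\sum_{t>K}(2\theta)^{t-1}=O(\theta K^3).\qedhere
\]
\end{proof}

For large degrees we count lattice points. Fix $\mu$ with $t$ parts, and let $w_1,\dots,w_{t-1}$ be the degrees of the generators of $P_\mu$ other than $u$. They are at most $n$, their product is $\prod_jm_j!$, and their sum is $\omega(\mu)=\sum_j\binom{m_j+1}2-1$. We note that
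\begin{equation}\label{eq:omega}
\omega(\mu)\le\binom{t+1}2-1\le t(t-1)\le2b(\mu)\le n(n-1).
\end{equation}
For real $s$ put
\[
C_\mu(s)=\#\Bigl\{a\in\mathbb N^{t-1}\colon\sum a_iw_i\le s\Bigr\},\qquad
V_\mu(s)=\frac{s^{t-1}}{(t-1)!\prod_jm_j!}.
\]
Thus $c_\mu(d)=C_\mu(d-2b(\mu))$.

\begin{lemma}\label{lem:count}
Let $s\ge0$.
\begin{enumerate}
\item We have $s\,\bigl(C_\mu(s+n)-C_\mu(s)\bigr)\le2n^2\,C_\mu(s+n)$.
\item If $U_1,\dots,U_{t-1}$ are independent and uniform in $[0,1]$, then the expected value of $C_\mu(s-\sum w_iU_i)$ is $V_\mu(s)$. In particular, $V_\mu(s)\le C_\mu(s)\le V_\mu(s+\omega(\mu))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), consider the triples $(a,i,p)$ with $s<\sum_j a_jw_j\le s+n$ and $1\le p\le a_i$, and give such a triple the weight $w_i$. The total weight is at least $s\,(C_\mu(s+n)-C_\mu(s))$. Lowering $a_i$ by $p$ gives a vector $a'$ counted by $C_\mu(s+n)$. For given $a'$ and $i$ there are at most $\lceil n/w_i\rceil\le2n/w_i$ values of $p$. So the total weight is at most $2n^2C_\mu(s+n)$.

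For (2), observe that $V_\mu(s)$ is the volume of the simplex $\{x\in\mathbb R_{\ge0}^{t-1}\colon\sum w_ix_i\le s\}$, and split each $x_i$ into its integer part and its fractional part.
\end{proof}

\begin{cor}\label{cor:uniform}
For all $n,d\ge2$ we have $N(n,d)/(6n^3)\le r(n,d)\le N(n,d)$.
\end{cor}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. If $d<6n^2$, the lower bound follows from the first inequality of Theorem~\ref{thm:lower}. If $d\ge6n^2$, then $s=d-2-2b(\mu)\ge5n^2$ for all $\mu$, and Lemma~\ref{lem:count}(1) gives $c_\mu(d)\le C_\mu(s+n)\le2c_\mu(d-2)$. The second inequality of Theorem~\ref{thm:lower} now gives $r(n,d)\ge N(n,d)/(2n)$.
\end{proof}

\begin{thm}\label{thm:large}
Assume that $d/n^2\to\infty$ and put $\lambda=n^3/d$. Then $r(n,d)\sim N(n,d)/n$, and
\[
r(n,d)=\exp\Bigl(-\frac\lambda4+o(\lambda+1)\Bigr)\cdot\frac1n\binom{n+d-1}{d}.
\]
\end{thm}

\begin{proof}
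Put $\eta=n^2/d$, so that $\eta\to0$ and $\lambda=n\eta$. Write $N=N(n,d)$ and $B=d^{n-1}/(n-1)!$, and note that $B\sim\binom{n+d-1}{d}$. Fix a small $\varepsilon>0$. All estimates below are uniform in $\mu$, and the implied constants in the $O$-terms are absolute.

For small $\eta$ and $s\ge d/2$, Lemma~\ref{lem:count}(1) gives $C_\mu(s+n)\le e^{5\eta}C_\mu(s)$. Hence
\begin{equation}\label{eq:lip}
\bigl|\log C_\mu(s)-\log C_\mu(s')\bigr|\le5\eta\Bigl(1+\frac{|s-s'|}n\Bigr)\qquad\text{for }s,s'\ge d/2.
\end{equation}
In particular, $c_\mu(d-2)\sim c_\mu(d)\sim c_\mu(d+n)$. Let $N_k$ be the contribution to $N$ of the partitions with $n-k$ parts. Theorems~\ref{thm:upper} and~\ref{thm:lower} and the bounds \eqref{eq:s} give
\begin{equation}\label{eq:sandwich}
(1-o(1))\frac Nn\le r(n,d)\le(1+o(1))\sum_{k=0}^{n-1}\frac{N_k}{n-k}.
\end{equation}

We first show that only partitions with nearly $n$ parts matter. The sum of $M(\mu)/\prod_jm_j!$ over the partitions with $n-k$ parts is the number $\sigma_k$ of partitions of an $n$-element set into $n-k$ blocks. Such a set partition is determined by a forest with $k$ edges, so $\sigma_k\le(n^2/2)^k/k!$. Counting those whose blocks have size at most two gives $\sigma_k\ge(n-2k)^{2k}/(2^kk!)$ for $2k\le n$. Put
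\[
\alpha_k=\sigma_k\,\frac{(n-1)!}{(n-1-k)!\,d^k}.
\]
Then
\begin{equation}\label{eq:alpha}
\alpha_k\le\frac{(\lambda/2)^k}{k!}\quad\text{for all }k,\qquad
\alpha_k\ge\frac{\bigl((1-2\varepsilon)^3\lambda/2\bigr)^k}{k!}\quad\text{for }k\le\varepsilon n.
\end{equation}
By Lemma~\ref{lem:count}(2) and \eqref{eq:omega} we have $c_\mu(d)\le V_\mu(d)$, so $N_k\le B\alpha_k$. The same lemma gives $N_0\ge B(1-\eta)^{n-1}\ge Be^{-2\lambda}$. Thus
\begin{equation}\label{eq:crude}
Be^{-2\lambda}\le N\le Be^{\lambda/2}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:tail}
\sum_{k>\varepsilon n}\frac{(\lambda/2)^k}{k!}\le\eta^{\varepsilon n}e^{n/2}=o\Bigl(\frac{e^{-2\lambda}}n\Bigr).
\end{equation}
It follows that $\sum_{k>\varepsilon n}N_k=o(N/n)$. So the right side of \eqref{eq:sandwich} is at most $(1+o(1))N/((1-\varepsilon)n)$. Since $\varepsilon$ is arbitrary, $r(n,d)\sim N/n$.

It remains to prove that $N=B\exp(-\lambda/4+o(\lambda+1))$. If $n$ is bounded, then $\lambda\to0$ and this follows from \eqref{eq:crude}. By passing to subsequences we may therefore assume that $n\to\infty$.

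Put $s=d-2b(\mu)$ and $\xi=\sum w_i(\frac12-U_i)$. By Lemma~\ref{lem:count}(2), the expected value of $C_\mu(s+\xi)$ is $V_\mu(s+\omega(\mu)/2)$. We have $|\xi|\le n^2$, and \eqref{eq:lip} gives
\[
\bigl|\log C_\mu(s+\xi)-\log c_\mu(d)\bigr|\le5\eta+5\lambda\,|\xi|/n^2.
\]
Since $\sum w_i^2\le n^3$, Hoeffding's inequality shows that $|\xi|>\varepsilon n^2$ has probability at most $2e^{-2\varepsilon^2n}$. This is $o(e^{-5\lambda})$ because $\lambda=o(n)$. We conclude that
\[
c_\mu(d)=V_\mu\bigl(d-2b(\mu)+\omega(\mu)/2\bigr)\exp\bigl(O(\varepsilon\lambda)+o(1)\bigr).
\]

Now let $\mu$ have $n-k$ parts, where $k\le\varepsilon n$. Then $m_1\ge n-2k$. For large $n$ we get $2b(\mu)=(1+O(\varepsilon))n^2$ and $\omega(\mu)=(\frac12+O(\varepsilon))n^2$ from \eqref{eq:omega} and the formula for $\omega(\mu)$. So the argument of $V_\mu$ above is $d\,(1-(\frac34+O(\varepsilon))\eta)$, and
\[
c_\mu(d)=V_\mu(d)\exp\Bigl(-\frac{3\lambda}4+O(\varepsilon\lambda)+o(1)\Bigr).
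\]
The sum of $M(\mu)V_\mu(d)$ over the partitions with $n-k$ parts is $B\alpha_k$. By \eqref{eq:alpha} and \eqref{eq:tail},
\[
\sum_{k\le\varepsilon n}\alpha_k=\exp\Bigl(\frac\lambda2+O(\varepsilon\lambda)+o(1)\Bigr).
\]
The terms with $k>\varepsilon n$ are negligible, so $N=B\exp(-\lambda/4+O(\varepsilon\lambda)+o(1))$. Letting $\varepsilon$ tend to zero completes the proof.
\end{proof}

A general symmetric cubic has equal Waring rank and cactus rank \cite[Corollary 4.9]{BMMN}. In large degree their ratio is exponential in the number of variables.

\begin{cor}
If $n\to\infty$ and $d/n^2\to\infty$, then a general symmetric form $F$ satisfies
\[
wr(F)=2^{(1+o(1))n}\,cr(F).
\]
\end{cor}

\begin{proof}
Let $m=\lfloor d/2\rfloor$. The catalecticant bound and \cite[Theorem 3]{BR} give $\dim S_m\le cr(F)\le2\dim S_m$. In this range $\dim S_d\sim2^{n-1}\dim S_m$ and $\lambda=o(n)$, so the claim follows from Theorem~\ref{thm:large}.
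\end{proof}

\begin{rmk}
Between the ranges of Theorems~\ref{thm:small} and~\ref{thm:large}, we know $r(n,d)$ only up to a factor polynomial in $n$. Our lower bound lets each linear form move in $n$ directions, whereas a point of $W_\mu$ moves in only $t(\mu)$ directions. We do not know whether non-symmetric decompositions can exploit the difference.

Our estimates also do not give exact values. In particular, they do not decide between the two values for $r(n,4)$ left open in \cite{BMMN}. Finally, the lower bounds of Sections~\ref{sec:inv} and~\ref{sec:lower} concern general members of a linear space. Although Corollary~\ref{cor:sparse} needs only boundedly many general coefficients, it does not exhibit a form of nearly generic rank with small integer coefficients.
\end{rmk}

\begin{thebibliography}{BMMN}

\bibitem[AH]{AH} J. Alexander and A. Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. \textbf{4} (1995), 201--222.

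\bibitem[BG]{BG} N. Bergeron and A. M. Garsia, \emph{On certain spaces of harmonic polynomials}, Contemp. Math. \textbf{138} (1992), 51--86.

\bibitem[BR]{BR} A. Bernardi and K. Ranestad, \emph{On the cactus rank of cubic forms}, J. Symbolic Comput. \textbf{50} (2013), 291--297.

\bibitem[BMMN]{BMMN} M. Boij, J. Migliore, R. M. Mir\'o-Roig and U. Nagel, \emph{Waring and cactus ranks and Strong Lefschetz Property for annihilators of symmetric forms}, arXiv:2009.13002.

\bibitem[Bu]{Bu} J. Buczy\'nski, \emph{Cactus barriers}, arXiv:2602.11309.

\bibitem[CCG]{CCG} E. Carlini, M. V. Catalisano and A. V. Geramita, \emph{The solution to the Waring problem for monomials and the sum of coprime monomials}, J. Algebra \textbf{370} (2012), 5--14.

\bibitem[DT]{DT} H. Derksen and Z. Teitler, \emph{Lower bound for ranks of invariant forms}, J. Pure Appl. Algebra \textbf{219} (2015), 5429--5441.

\bibitem[DM]{DM} M. Dole\v{z}\'alek and M. Micha{\l}ek, \emph{Nonlinear methods for tensors: determinantal equations for secant varieties beyond cactus}, arXiv:2602.12762.

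\bibitem[FS]{FS} B. L. Feigin and A. V. Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem[Ga]{Ga} M. Ga{\l}\c{a}zka, \emph{Vector bundles give equations of cactus varieties}, Linear Algebra Appl. \textbf{521} (2017), 254--262.

\bibitem[GP]{GP} A. M. Garsia and C. Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. \textbf{94} (1992), 82--138.

\bibitem[GL]{GL} F. Gesmundo and J. M. Landsberg, \emph{Explicit polynomial sequences with maximal spaces of partial derivatives and a question of K. Mulmuley}, Theory Comput. \textbf{15} (2019), Paper No. 3.

\bibitem[H]{H} P. Hall, \emph{A partition formula connected with Abelian groups}, Comment. Math. Helv. \textbf{11} (1938), 126--129.

\bibitem[Le]{Le} H. Lee, \emph{Power sum decompositions of elementary symmetric polynomials}, Linear Algebra Appl. \textbf{492} (2016), 89--97.

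\bibitem[Lo]{Lo} B. Lovitz, \emph{Explicit tensors beyond the linear flattening barrier}, arXiv:2610.08504.

\bibitem[MS]{MS} J. I. Maeztu and E. S\'ainz de la Maza, \emph{Consistent structures of invariant quadrature rules for the $n$-simplex}, Math. Comp. \textbf{64} (1995), 1171--1192.

\bibitem[MRV]{MRV} P. Moustrou, C. Riener and H. Verdure, \emph{Symmetric ideals, Specht polynomials and solutions to symmetric systems of equations}, J. Symbolic Comput. \textbf{107} (2021), 106--121.

\end{thebibliography}

\end{document}
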